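\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\bb}{bb}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\B}{\mathsf B}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbH}{\mathbb H}
\newcommand{\calC}{\mathcal C}
\newcommand{\calO}{\mathcal O}

\title[Intersections of locally quasiconvex subgroups]{The optimal rank bound for intersections of locally quasiconvex subgroups}
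\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the rank of the intersection of two locally quasiconvex subgroups of a hyperbolic group in terms of their ranks, with no assumption on torsion.
The bound is an iterated busy beaver function, and we show that free subgroups of a small cancellation group attain this growth.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a hyperbolic group $G$ is \emph{locally quasiconvex} if all of its finitely generated subgroups are quasiconvex in $G$.
Quasiconvex free and surface subgroups are the basic examples.
Howson \cite{How} bounded the rank of the intersection of two subgroups of a free group in terms of their ranks $r_1,r_2$.
The sharp bound $(r_1-1)(r_2-1)+1$ is due to Friedman \cite{Fri} and Mineyev \cite{Min}, who proved it in W.~Neumann's strengthened form \cite{Neu}, where one sums over double cosets.
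Antol\'in and Jaikin-Zapirain \cite{AJ} did the same for surface groups.

Lazarovich and Munro \cite{LM} recently proved that, in any hyperbolic group $G$, the rank of the intersection of two locally quasiconvex \emph{torsion-free} subgroups is bounded by some function of $r_1,r_2$ and $G$.
They showed that quasiconvexity alone does not suffice, and asked two questions: whether torsion can be allowed, and whether for subgroups of $\Isom(\bbH^d)$ there is a bound depending only on $r_1,r_2$ and $d$.
Arithmetic groups give a negative answer to the second question.

\begin{example}\label{ex:arithmetic}
Let $H<\Isom^+(\bbH^2)$ be an arithmetic closed surface group. Its commensurator is dense \cite{Bor}, so it contains nontrivial elements $g_i\to1$.
Suppose the finite indices $[H:H\cap g_iHg_i^{-1}]$ were bounded.
Then some finite-index subgroup $H_0\le H$ would satisfy $g_i^{-1}H_0g_i\le H$ for all $i$.
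By discreteness $g_i$ would eventually centralize $H_0$, which is impossible.
So $H$ and $g_iHg_i^{-1}$ are locally quasiconvex groups of a fixed rank whose intersections have unbounded rank.
The same groups act on $\bbH^d$ for every $d\ge2$.
\end{example}

We answer the first question positively, and we determine how fast the bound has to grow.
Fix a standard enumeration $\varphi_0,\varphi_1,\dots$ of the partial computable functions $\bbN\to\bbN$, with $\varphi_0(j)=j+1$, and set
\[
\bb(n)=\max\{\varphi_i(j): i,j\le n,\ \varphi_i(j)\text{ is defined}\}.
\]
This is a version of Rad\'o's busy beaver function \cite{Rad}.
It is non-decreasing, it satisfies $\bb(n)>n$, and every computable $f$ satisfies $f(n)\le\bb(n)$ for all large $n$.
Define
\[
\B(0)=0,\qquad \B(m+1)=\bb(\B(m)).
\]
A group is \emph{elementary} if it is finite or virtually $\bbZ$.

\begin{theoremA}\label{thm:upper}
For every hyperbolic group $G$ there exists $C\in\bbN$ such that any two locally quasiconvex subgroups $H_1,H_2\le G$ of ranks $r_1,r_2\ge1$ satisfy
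\[
\rank(H_1\cap H_2)\le \B(Cr_1)\,\B(Cr_2).
\]
The same bound holds for $\sum\rank(H_1\cap gH_2g^{-1})$, where the sum is over the double cosets $H_1gH_2$ for which the intersection is non-elementary.
If $G$ is itself locally quasiconvex, then $r\mapsto\B(Cr)$ can be replaced by a computable function.
\end{theoremA}

For virtually torsion-free $G$, the existence of some bound on $\rank(H_1\cap H_2)$ follows from \cite{LM} by passing to a finite-index subgroup.
However, all hyperbolic groups are virtually torsion-free only if all are residually finite \cite{KWi}, and a counterexample to the latter has been announced \cite{OAI}.

Free and surface groups suggest that the true bound should be $Cr_1r_2$. It is not: apart from the value of $C$, the growth in Theorem~\ref{thm:upper} is optimal.

\begin{theoremA}\label{thm:lower}
There exist a torsion-free hyperbolic group $G$ with a $C'(1/6)$ presentation, a quasiconvex free subgroup $F$ of rank $2$, and quasiconvex free subgroups $K_m$ of rank $m+3$, such that
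\[
\rank(F\cap K_m)\ge\B(m)\qquad\text{for all }m\ge0.
\]
\end{theoremA}

In this group, the largest rank of an intersection of two locally quasiconvex subgroups of rank at most $r$ lies between $\B(r-3)$ and $\B(C'r)$ for some $C'$ and all $r\ge 3$.
In particular, no computable function can serve as the bound, even in the torsion-free theorem of \cite{LM}.

The article has three further sections.
In Section~\ref{sec:carriers} we model a locally quasiconvex subgroup by a tree with finite edge stabilizers, whose edges are long and overlap little.
Minimizing a carrier and inducting over scales are ideas from \cite{KWe,WW,LM}.
As noted in \cite{LM}, the minimal carriers used there fail to be uniformly quasigeodesic when there is torsion.
We weight edges by their stabilizers, in the spirit of Linnell's accessibility theorem \cite{Lin} and Dunwoody's folding sequences \cite{Dun}, so that folding an edge onto its own translate also saves length.
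In Section~\ref{sec:branch} we count coarse branch points, as one counts branch vertices in a fiber product of graphs \cite{Neu}, and prove Theorem~\ref{thm:upper}.
In Section~\ref{sec:machines} we prove Theorem~\ref{thm:lower} by combining a variant of the Rips construction \cite{Rip} with Conway's arithmetic encoding of register machines \cite{Con}.
Free subgroups with related algorithmic behavior appear in \cite{BDR} (Ackermannian distortion in hyperbolic groups) and \cite{Kaz} (undecidable membership in right-angled Artin groups).

\section{Carriers}\label{sec:carriers}

Fix a hyperbolic group $G$; see \cite[III.H and III.$\Gamma$]{BH} for background.
It has finitely many conjugacy classes of finite subgroups. Let $N$ be the largest order of such a subgroup.
Let $X$ be a Cayley graph of $G$ in which we cone off the left cosets of one finite subgroup from each class.
Then $G$ acts properly and cocompactly on the hyperbolic graph $X$, and every finite subgroup fixes a vertex.
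Let $\Delta\ge2$ bound the degrees in $X$, so that a ball of radius $\rho$ has at most $\Delta^{\rho+1}$ vertices.

We write $(x.y)_p$ for the Gromov product, extended to $\partial X$ by $\sup\liminf$.
For points of $X$ we often use the identity $(y.z)_x+(x.z)_y=d(x,y)$.
Choose an integer $\delta\ge1$ with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $(x.z)_p\ge\min\{(x.y)_p,(y.z)_p\}-\delta$ for all $p\in X$ and $x,y,z\in X\cup\partial X$.
\item\label{H2} If $t\le(x.y)_p$, the points of $[p,x]$ and $[p,y]$ at distance $t$ from $p$ are at most $\delta$ apart.
\item\label{H3} Any three vertices, or three distinct boundary points, $z_1,z_2,z_3$ have a \emph{center}: a vertex $g\in G$ with $(z_i.z_j)_g\le\delta$ for $i\ne j$.
\item\label{H4} For every vertex $m$, every finite $K\le G$ fixes a vertex within $\diam(Km)+\delta$ of $m$.
\end{enumerate}
The first three are standard.
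For the fourth, let $o$ be a vertex fixed by $K$, and suppose $d(o,m)>\diam(Km)$.
By \ref{H2}, the vertex $m'\in[o,m]$ at distance $\diam(Km)$ from $m$ is moved at most $\delta$ by $K$.
There are finitely many such pairs $(K,m')$ up to the action of $G$, so \ref{H4} holds after enlarging $\delta$.

Similarly, for $L\in\bbN$ there are finitely many $G$-orbits of pairs $(K,x)$ in which $K$ is generated by elements moving the vertex $x$ at most $L$.
Let $q(L)$ be the least natural number such that $Kx$ is $q(L)$-quasiconvex for all such pairs with $K$ quasiconvex.
Set
\[
\theta=\theta(L)=q(L)+\delta,\qquad R_*(L)=104\,\theta N\Delta^{3\theta+1}.
\]
These functions are non-decreasing in $L$.

\begin{lemma}\label{lem:projection}
Let $O$ be a $q(L)$-quasiconvex set of vertices, and let $x,x'\in O$ be closest points to $y,y'\in X$ respectively.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $(y.z)_x\le\theta$ for all $z\in O$.
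\item\label{P2} If $(y.y')_x>2\theta$ then $d(x,x')\le3\theta$.
\item\label{P3} If $(y.y')_x\ge R\ge3\theta$, and $m\in[x,y]$, $m'\in[x',y']$ satisfy $d(x,m)=d(x',m')=R$, then $d(m,m')\le5\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{H2}, $d(x,y)=d(y,O)\le d(x,y)-(y.z)_x+\delta+q(L)$, which is \ref{P1}.
If $(y.y')_x>2\theta$, then \ref{P1} and \ref{H1} give $(y'.x')_x\le2\theta$. Adding $(y'.x)_{x'}\le\theta$ gives \ref{P2}.
For \ref{P3}, apply \ref{H2} first at $x$ and then at $y'$.
The point $m$ is within $\delta$ of the point of $[x,y']$ at distance $R$ from $x$.
That point is within $\delta$ of the point of $[x',y']$ at distance $d(x,y')-R$ from $y'$, which by \ref{P2} is within $3\theta$ of $m'$.
\end{proof}

In the rest of this section, $H\le G$ is non-elementary and locally quasiconvex.

\begin{definition}[Carrier]
A \emph{carrier} of $H$ is a connected graph $A$ on which $H$ acts without inversions, with finitely many orbits of edges and with finite edge stabilizers, together with an $H_v$-orbit $O_v$ of vertices of $X$ for each vertex $v$ of $A$.
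We require that $O_{hv}=hO_v$, and that $O_v$ is a single point when the stabilizer $H_v$ is finite.
The carrier is \emph{$L$-bounded} if each $H_v$ is generated by elements moving some (equivalently, any given) point of $O_v$ at most $L$.

The \emph{length} of an oriented edge $e$ from $u$ to $v$ is $|e|=d(O_u,O_v)$.
A \emph{bridge} for $e$ is a pair $(x,y)\in O_u\times O_v$ with $d(x,y)=|e|$.
The carrier is \emph{$R$-folded} if all edges have length at least $4R$, and
$(y_1.y_2)_{x_1}\le R$
whenever $(x_1,y_1)$ and $(x_2,y_2)$ are bridges for distinct oriented edges with the same initial vertex.
\end{definition}

In an $L$-bounded carrier each $H_v$ is finitely generated, so each $O_v$ is $q(L)$-quasiconvex.
This is our only use of local quasiconvexity.

\begin{lemma}\label{lem:folded}
Let $A$ be an $L$-bounded, $R$-folded carrier with $R\ge R_*(L)$, and let $\calO=\bigcup_vO_v$.
Then $A$ is a tree.
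Moreover, if $g\in X$ and $z_1,z_2,z_3\in\calO$ satisfy $(z_i.z_j)_g\le4\delta$ for $i\neq j$, then $d(g,\calO)\le2R$.
\end{lemma}

\begin{proof}
Consider a nontrivial reduced path in $A$ ending at $u$. Let $(x,y)$ be a bridge for its first edge, and let $z\in O_u$.
We show by induction on the length of the path that
\begin{equation}\label{eq:shadow}
(x.z)_y\le R+\delta,\quad\text{and hence}\quad (y.z)_x\ge3R-\delta.
\end{equation}
For a single edge this follows from \ref{P1}.
Otherwise, let $(x',y')$ be a bridge for the second edge.
We have $(y.x')_{y'}\ge4R-\theta$ by \ref{P1}, and $(x'.z)_{y'}\le R+\delta$ by induction.
So $(y.z)_{y'}\le R+2\delta$ by \ref{H1}.
As $d(y,y')\ge4R$, we get $(y'.z)_y\ge3R-2\delta$.
Since $A$ is $R$-folded, $(x.y')_y\le R$, and \ref{H1} gives \eqref{eq:shadow}.
For a closed path we could take $z=x$ in \eqref{eq:shadow}, which is absurd. So $A$ is a tree.

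Now let $z_i\in O_{u_i}$, let $v$ be the median of $u_1,u_2,u_3$, and let $p\in O_v$ be closest to $g$. Suppose $d(p,g)>2R$.
By \ref{H1}, $(z_i.p)_g\le5\delta$ for at least two indices, say $i=1,2$. For these,
\[
(z_i.g)_p\ge2R-5\delta,\qquad (z_1.z_2)_p\ge2R-6\delta.
\]
By \ref{P1}, $u_1,u_2\ne v$. So the paths from $v$ to $u_1,u_2$ begin with distinct edges. Let $(x_1,y_1)$ and $(x_2,y_2)$ be bridges for these edges.
From $(x_i.g)_p\le\theta$ and \ref{H1} we get $(x_i.z_i)_p\le2\theta$.
From $(p.y_i)_{x_i}\le\theta$ and \eqref{eq:shadow} we get $(p.z_i)_{x_i}\le2\theta$.
Thus $d(p,x_i)\le4\theta$, and so $(y_i.z_i)_p\ge3R-5\theta$.
Applying \ref{H1} along the chain $y_1,z_1,z_2,y_2$ gives
\[
R+4\theta\ge(y_1.y_2)_p\ge2R-8\theta,
\]
contradicting $R\ge R_*(L)$.
\end{proof}

We will find folded carriers by minimization.
Give a subgroup $K\le G$ the \emph{weight} $w(K)=4^{N+1-|K|}$ if it is finite, and $w(K)=1$ otherwise. Finite groups have weight at least $4$, and
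\begin{equation}\label{eq:weight}
w(K)\ge4w(K')\quad\text{if $K$ is finite and $K\lneq K'$.}
\end{equation}
Let $k(A)$ be the number of orbits of unoriented edges of $A$.
Define the \emph{complexity} and the \emph{length} of $A$ by
\[
c(A)=\sum_ew(H_e)-\sum_vw(H_v),\qquad \ell(A)=\sum_ew(H_e)\,|e|,
\]
summing over orbits of unoriented edges and of vertices.
A vertex is \emph{redundant} if it has degree one or two and its stabilizer fixes each oriented edge leaving it.
A carrier is \emph{tight} if it has no redundant vertices.

\begin{lemma}[Tightening]\label{lem:tight}
Every $L$-bounded carrier can be replaced by a tight $L$-bounded carrier of the same complexity without increasing $k$ or $\ell$.
A tight carrier with at least one edge satisfies
\begin{equation}\label{eq:tight}
4k(A)\le\sum_ew(H_e)\le3c(A).
\end{equation}
In particular, the complexity of an $L$-bounded carrier is at least $-1$.
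\end{lemma}

\begin{proof}
Let $v$ be redundant, and suppose an edge $e$ leads from $v$ to $hv$.
Then $h^{-1}\bar e$ is a second edge leaving $v$, and it also ends in $Hv$.
So $A$ is a line or a circle and $H$ is elementary, a contradiction.
Thus no edge joins two vertices of $Hv$, and the edges at $v$ lie in distinct orbits.
If $v$ has degree one, delete the orbits of $v$ and of its edge. If it has degree two, equivariantly merge its two edges.
This removes an orbit of vertices and an orbit of edges of equal weight.
Since $O_v$ is a point, $\ell$ does not increase, by the triangle inequality.
Repeat until the carrier is tight.

Let $A$ be tight with at least one edge. Let $s_v$ be the sum of $w(H_e)$ over the $H_v$-orbits of oriented edges leaving $v$.
Either one of these edges has $H_e\ne H_v$, or there are at least three such orbits.
In both cases $s_v\ge3w(H_v)$.
Summing over orbits of vertices gives $2\sum_ew(H_e)\ge3\sum_vw(H_v)$, which implies \eqref{eq:tight}.
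A carrier with no edges has complexity $-1$.
\end{proof}

The next two lemmas measure the effect of a collapse and of an expansion; compare \cite{For}.

\begin{lemma}[Collapsing]\label{lem:collapse}
Let $e$ be an edge of a tight $L$-bounded carrier $A$. There is a carrier $A'$ such that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A'$ is $(L+2|e|)$-bounded and $c(A')<c(A)$, or
\item $A'$ is $L$-bounded, $c(A')=c(A)$, $k(A')=k(A)-1$, and $\ell(A')\le\ell(A)+6c(A)|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ lead from $u$ to $v$, with bridge $(x,y)$.
Form $A'$ by collapsing each component of $H\cdot e$ to a vertex. Let $v'$ be the image of $e$ and let $K$ be its stabilizer.
In the first two cases below, $O_{v'}$ is $Ky$ if $K$ is infinite, and any vertex fixed by $K$ otherwise.

\textbf{Case 1:} $u\in Hv$.
Choose $t\in H$ with $tv=u$ and $ty=x$.
Then $K=\langle H_v,t\rangle$, and the complexity changes by $-w(H_e)+w(H_v)-w(K)<0$. So (a) holds.

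\textbf{Case 2:} $u\notin Hv$, and $H_e$ is proper in both $H_u$ and $H_v$.
Then $K=\langle H_u,H_v\rangle$ is generated by elements moving $y$ at most $L+2|e|$.
The complexity changes by $-w(H_e)+w(H_u)+w(H_v)-w(K)$, which is negative by \eqref{eq:weight}. So (a) holds.

\textbf{Case 3:} $u\notin Hv$ and, after possibly reversing $e$, $H_e=H_u$.
Then $K=H_v$ and $O_u=\{x\}$. Set $O_{v'}=O_v$.
The complexity is unchanged, and each remaining edge is lengthened by at most $|e|$ at each end.
So (b) holds by \eqref{eq:tight}.
\end{proof}

\begin{lemma}[Folding]\label{lem:fold}
Let $R\ge R_*(L)$ be an integer, and let $A$ be an $L$-bounded carrier whose edges have length at least $4R$.
If $A$ is not $R$-folded, there is an $L$-bounded carrier $A'$ with
\[
c(A')=c(A),\qquad k(A')=k(A)+1,\qquad \ell(A')<\ell(A)-R.
\]
\end{lemma}

\begin{proof}
Let $e_1\ne e_2$ leave $v$ and have bridges $(x_i,y_i)$ with $(y_1.y_2)_{x_1}>R$. Set
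\[
T=\{h\in H: he_i=e_j\text{ for some }i,j\in\{1,2\}\},\qquad K=\langle T\rangle\le H_v.
\]
A \emph{mark} of an oriented edge is a vertex at distance $R$ from $x$ on a geodesic $[x,y]$, where $(x,y)$ is a bridge for the edge.
Let $\epsilon=26\theta N$, and note that $R>4\epsilon$.

\begin{claim}
The group $K$ is finite, and it fixes a vertex $p\in X$ within $\epsilon$ of every mark of $e_1$ and of $e_2$.
\end{claim}

\begin{proof}
Two bridges $(x,y),(x',y')$ for one edge $e$ satisfy $(y.y')_x=|e|-(x.y')_y\ge4R-\theta$.
So by \ref{P3} any two marks of $e$ are within $5\theta$.
Likewise, marks $m\in[x_1,y_1]$ and $m_2\in[x_2,y_2]$ are within $5\theta$.
Hence all marks of $e_1$ and $e_2$ are within $10\theta$ of $m$.
An element of $T$ sends $m$ or $m_2$ to such a mark, so it moves $m$ at most $15\theta$.

Let $J=N\Delta^{3\theta+1}$, and let $h$ be a product of at most $J$ elements of $T=T^{-1}$. Then
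\[
(m.hm)_{x_1}\ge R-15\theta J>2\theta.
\]
The points $x_1,hx_1\in O_v$ are closest to $m,hm$, so $d(x_1,hx_1)\le3\theta$ by \ref{P2}.
At most $J$ elements of $G$ satisfy this inequality.
In an infinite group a ball of radius $J$ has more than $J$ elements, so $K$ is finite.
Thus $|K|\le N$ and $\diam(Km)\le15\theta N$.
By \ref{H4}, $K$ fixes a vertex $p$ with $d(p,m)\le16\theta N$.
\end{proof}

Add to $A$ the orbit of a new vertex $v'$ and the orbit of a new edge from $v$ to $v'$, both with stabilizer $K$. Set $O_{v'}=\{p\}$.
For all $h\in H$ and $i=1,2$, move the initial end of $he_i$ from $hv$ to $hv'$.
This is well defined because $T\subseteq K$.
The result is an $L$-bounded carrier $A'$ with the same complexity and one more orbit of edges.

The new edge has length at most $R+\epsilon$.
By the claim, an old edge is shortened by at least $R-\epsilon$ for each of its ends that is moved.
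This holds even if both ends are moved, since its length is at least $4R$.
Let $W$ be the total weight of the orbits of oriented edges whose initial ends are moved.
If $e_2\notin He_1$, then $W=w(H_{e_1})+w(H_{e_2})\ge2w(K)$.
If $e_2\in He_1$, then $H_{e_1}\lneq K$, and $W=w(H_{e_1})\ge4w(K)$.
In both cases
\[
\ell(A')-\ell(A)\le w(K)(R+\epsilon)-2w(K)(R-\epsilon)\le-4(R-3\epsilon)<-R.\qedhere
\]
\end{proof}

For $r\ge1$ let $n=4^Nr$, and define
\begin{equation}\label{eq:M}
\Phi_n(L)=L+8(24n)^nR_*(L),\qquad M(r)=\Phi_n^{\,n+2}(0),
\end{equation}
where the exponent on $\Phi_n$ denotes iteration.

\begin{theoremA}\label{thm:carrier}
Every non-elementary, locally quasiconvex $H\le G$ of rank at most $r$ has an $L$-bounded, $R$-folded carrier with at most $4^Nr$ orbits of edges, for some $L,R\le M(r)$ with $R\ge R_*(L)$.
\end{theoremA}

\begin{proof}
Let $L_i=\Phi_n^{\,i}(0)$.
The Cayley graph of $H$ on $r$ generators, with $O_h=\{h\}$, is a $0$-bounded carrier of complexity $4^N(r-1)\le n$.
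Let $c_i$ be the least complexity of an $L_i$-bounded carrier.
These integers satisfy $n\ge c_0\ge c_1\ge\dots\ge-1$, so $c_i=c_{i+1}$ for some $i\le n+1$.
Set $L=L_i$ and
\[
R_j=(24n)^{n+1-j}R_*(L)\qquad(1\le j\le n+1).
\]
Among the tight $L$-bounded carriers of complexity $c_i$, choose $A$ to minimize the non-negative integer
\[
E(A)=\ell(A)+R_1+\dots+R_{k(A)}.
\]
By Lemma~\ref{lem:tight} such carriers exist, they have $k(A)\le n$, and tightening does not increase $E$.
Let $k=k(A)$ and $R=R_{k+1}$. Note that $L+8R\le L_{i+1}\le M(r)$.

Suppose an edge $e$ has $|e|<4R$, and apply Lemma~\ref{lem:collapse}.
Alternative (a) contradicts $c_{i+1}=c_i$.
In alternative (b) the length grows by less than $24nR=R_k$, while the summand $R_k$ disappears from $E$.
After tightening, this contradicts the choice of $A$.
So all edges have length at least $4R$.

If $A$ were not $R$-folded, Lemma~\ref{lem:fold} would decrease the length by more than $R$ while adding the summand $R_{k+1}=R$ to $E$.
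After tightening, this again contradicts the choice of $A$.
\end{proof}

As a by-product we obtain the following, which Kapovich and Weidmann proved for locally quasiconvex, almost torsion-free $G$ \cite[Corollary~1.5]{KWe}.

\begin{corollary}
For each $r$, a hyperbolic group has finitely many conjugacy classes of one-ended, locally quasiconvex subgroups of rank at most $r$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:folded}, the carrier in Theorem~\ref{thm:carrier} is a tree with finite edge stabilizers, so a one-ended $H$ fixes one of its vertices.
Hence $H$ is generated by elements moving a vertex of $X$ at most $M(r)$.
\end{proof}

\section{Branch points}\label{sec:branch}

We now deduce Theorem~\ref{thm:upper}. Let $\Lambda H\subseteq\partial X$ denote the limit set of a subgroup $H\le G$.

\begin{definition}
A vertex $g\in G$ is a \emph{branch point} of $H$ if there are $\xi_1,\xi_2,\xi_3\in\Lambda H$ with $(\xi_i.\xi_j)_g\le3\delta$ for $i\ne j$.
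Let $Z(H)$ be the set of branch points, and let $\br(H)=|H\backslash Z(H)|$.
\end{definition}

If $H$ is elementary then $Z(H)$ is empty. Otherwise it is nonempty by \ref{H3}.

\begin{lemma}\label{lem:product}
For all $H_1,H_2\le G$,
\[
\sum_{H_1gH_2}\br(H_1\cap gH_2g^{-1})\le\br(H_1)\br(H_2).
\]
\end{lemma}

\begin{proof}
Fix a representative $g$ of each double coset, and let $K_g=H_1\cap gH_2g^{-1}$.
We have $Z(K_g)\subseteq Z(H_1)\cap gZ(H_2)$.
Send an orbit $K_gz\subseteq Z(K_g)$ to the pair of orbits $(H_1z,H_2g^{-1}z)$.
This pair determines $(H_1z)(H_2g^{-1}z)^{-1}=H_1gH_2$, hence $g$, and hence $H_1z\cap gH_2g^{-1}z=K_gz$.
So the map is injective.
\end{proof}

\begin{lemma}\label{lem:median}
If $m$ is a center of $z_1,z_2,z_3\in Z(H)$, then $d(m,Z(H))\le7\delta$.
\end{lemma}

\begin{proof}
We may assume $d(m,z_i)>7\delta$ for all $i$.
By \ref{H1} there is $\xi_i\in\Lambda H$ with $(\xi_i.m)_{z_i}\le4\delta$, and so $(\xi_i.z_i)_m\ge d(m,z_i)-4\delta>3\delta$.
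For $i\ne j$,
\[
\delta\ge(z_i.z_j)_m\ge\min\{(z_i.\xi_i)_m,(\xi_i.\xi_j)_m,(\xi_j.z_j)_m\}-2\delta.
\]
Hence $(\xi_i.\xi_j)_m\le3\delta$, and $m\in Z(H)$.
\end{proof}

\begin{lemma}\label{lem:rank}
There exists $C_0=C_0(G)\ge 1$ such that $\rank H\le C_0\br(H)$ for every non-elementary $H\le G$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the relative neighborhood graph \cite{Tou} of $Z=Z(H)$: distinct $z,z'\in Z$ are adjacent unless some $y\in Z$ has $\max\{d(z,y),d(y,z')\}<d(z,z')$.
By induction on distance, $\Theta$ is connected. The group $H$ acts on $\Theta$, freely on vertices.

To bound its degrees, let $z_1,z_2$ be neighbors of $z$ with $(z_1.z_2)_z\ge11\delta$.
Let $m$ be a center of $z,z_1,z_2$. Then
\[
d(z,m)\ge10\delta,\qquad d(m,z_i)\le d(z,z_i)-d(z,m)+2\delta.
\]
By Lemma~\ref{lem:median} there is $y\in Z$ with $d(y,m)\le7\delta$, and it satisfies $d(y,z_i)<d(z,z_i)$.
Adjacency forces $d(z,z_i)\le d(z,y)\le d(z,m)+7\delta$.
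Thus $d(m,z_i)\le9\delta$, and $d(z_1,z_2)\le18\delta$.
Now sort the neighbors $z'$ of $z$ with $d(z,z')>11\delta$ by the vertex at distance $11\delta$ from $z$ on a chosen geodesic $[z,z']$.
Each class has diameter at most $18\delta$.
So the degrees of $\Theta$ are at most $C_0=\Delta^{11\delta+1}(1+\Delta^{18\delta+1})$.

Choose a connected set $S$ of representatives for the orbits of vertices.
The elements $h$ for which $hS$ is adjacent to $S$ generate $H$, and there are at most $C_0|S|$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $H$ be non-elementary and locally quasiconvex of rank $r$, and let $n=4^Nr$.
Take the carrier of Theorem~\ref{thm:carrier}.
It has at most $n+1$ orbits of vertices, so $\calO=\bigcup_vO_v$ is a union of at most $n+1$ orbits of $H$.
Let $g\in Z(H)$. Approximating its three limit points by points of $\calO$, we find $z_1,z_2,z_3\in\calO$ with $(z_i.z_j)_g\le4\delta$ for $i\neq j$.
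By Lemma~\ref{lem:folded}, $d(g,\calO)\le2M(r)$. Therefore
\[
\br(H)\le(n+1)\Delta^{2M(r)+1}.
\]
Elementary subgroups of $G$ have rank at most $N+2$.
By Lemmas~\ref{lem:product} and~\ref{lem:rank}, both quantities in the theorem are thus at most $\beta(r_1)\beta(r_2)$, where
\[
\beta(r)=C_0(N+2)(n+1)\Delta^{2M(r)+1}.
\]

It remains to estimate $\beta$.
By \cite[Proposition~4]{Kap}, there is an algorithm which, given a finite set of words, halts exactly when they generate a quasiconvex subgroup $K\le G$, and then outputs a quasiconvexity constant for $K$ in the Cayley graph.
By the Morse lemma, adding a constant depending only on $X$ gives a quasiconvexity constant in $X$ for the orbits $Kx$ with $d(x,1)\le1$.
In the definition of $q(L)$ we may assume $d(x,1)\le1$, and then the generators have word length bounded linearly in $L$.
Coding finite sets of words by integers, we obtain a partial computable $\psi$ and a computable $f$ with
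\[
q(L)\le\max\{\psi(j): j\le f(L),\ \psi(j)\text{ is defined}\}.
\]
If $G$ is locally quasiconvex then $\psi$ can be taken total. So $q$ has a computable upper bound, and by \eqref{eq:M} so does $\beta$.

In general we get $q(L)\le\bb(\bb(L))$ for all large $L$.
If also $L\ge n$, then $n$, $L$ and $q(L)$ are all at most $\bb(\bb(L))$.
So $\Phi_n(L)$ is bounded by a computable function of $\bb(\bb(L))$, and this function depends only on $X$ and $G$.
Since $\B(j)\ge j$, there exists $n_0=n_0(G)$ such that
\[
\Phi_n(\B(j))\le\B(j+3)\qquad\text{for all }j\ge n+n_0.
\]
As $\Phi_n$ is non-decreasing, $M(r)\le\B(4n+n_0+6)$.
Finally, $\beta(r)$ is bounded by a fixed computable function of $\B(4n+n_0+6)$.
After enlarging $n_0$ we get $\beta(r)\le\B(4n+n_0+7)\le\B(Cr)$, with $C=4^{N+1}+n_0+7$.
\end{proof}

\section{Machines}\label{sec:machines}

This section proves Theorem~\ref{thm:lower}, and is independent of the previous two.
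We build a $2$-complex that records a long computation but has the homotopy type of a graph of small rank.

A graph with oriented edges labeled by an alphabet $S$ is \emph{folded} if each vertex has at most one incoming and one outgoing edge with each label.
The following criterion is of a standard type; compare \cite{AO,MW}.

\begin{lemma}\label{lem:convex}
Let $G=\langle S\mid\mathcal R\rangle$ be a finite $C'(1/12)$ presentation, and let $\Omega$ be a finite, connected, folded $S$-labeled graph. Assume:
\begin{itemize}
\item[$(*)$] if $\rho$ is a cyclic permutation of a relator or its inverse, then every path in $\Omega$ labeled by a prefix of $\rho$ of length greater than $|\rho|/4$ extends to a closed path labeled $\rho$.
\end{itemize}
Form $Y$ from $\Omega$ by attaching a $2$-cell along each closed path labeled by a word of $\mathcal R$.
Then $\pi_1Y\to G$ is injective with quasiconvex image.
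\end{lemma}

\begin{proof}
Let $\gamma$ be a path in $\Omega$ with label $u$, and let $v$ be a geodesic word equal to $u$ in $G$.
We show by induction on $|u|+|v|$ that $\gamma$ is homotopic rel endpoints in $Y$ to a path labeled $v$.
We may remove backtracks from $\gamma$, and we may remove a common last letter of $u$ and $v$.
So assume $uv^{-1}$ is nonempty and freely reduced.
By Greendlinger's lemma \cite[Theorem~V.4.4]{LS}, it contains a prefix of some $\rho$ as in $(*)$, of length greater than $\frac34|\rho|$.
Write this prefix as $s_1s_2$, with $s_1$ in $u$ and $s_2$ in $v^{-1}$, and write $\rho=s_1s_2s_3$.
As $v$ is geodesic, $|s_2|\le|\rho|/2$, so $|s_1|>|\rho|/4>|s_3|$.
By $(*)$ we can push $\gamma$ across a $2$-cell, replacing $s_1$ by $s_3^{-1}s_2^{-1}$.
If $s_2$ is empty, this shortens $\gamma$.
Otherwise the new label and $v$ both end in $s_2^{-1}$, and removing this suffix leaves a shorter pair.
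In both cases the induction hypothesis applies.

Taking $v$ empty proves injectivity.
Also, every geodesic word for an element of the image labels a closed path at the basepoint, so its prefixes are within $\diam\Omega$ of the image.
\end{proof}

Let $Q$ be a group and let $\Sigma$ be a finite alphabet with a map $\Sigma\to Q$.
Let $\calC$ be the graph with vertex set $Q$ and an edge labeled $s$ from $g$ to $gs$ for all $g\in Q$ and $s\in\Sigma$.
Letters mapping to $1$ label loops.
For a subgraph $\Gamma\subseteq\calC$, form $\Gamma^+$ by adding at every vertex two loops, labeled by new letters $a$ and $b$.

\begin{definition}
A \emph{rule} is a pair $P\subsetneq P'$ of finite connected subgraphs of $\calC$, where $P$ has at least one edge. Fix a finite set of rules.
An \emph{occurrence} in $\Gamma\subseteq\calC$ consists of a rule $(P,P')$ and an element $g\in Q$ with $gP\subseteq\Gamma$.
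It may be \emph{applied} if $\Gamma\cap gP'=gP$, and the result is $\Gamma\cup gP'$.

A \emph{run} is a finite sequence of subgraphs $\{1\}=\Gamma_0\subset\Gamma_1\subset\dots\subset\Gamma$ in which each step either applies an occurrence or adds one new loop at an existing vertex.
Its \emph{cost} is the number of steps of the second kind.
It is \emph{complete} if every occurrence in its final graph $\Gamma$ was applied at some step.
\end{definition}

\begin{lemma}\label{lem:rips}
For every finite set of rules there is a torsion-free group $G$ with a finite $C'(1/12)$ presentation on $\Sigma\sqcup\{a,b\}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the map $\Sigma\to Q$ extends to a homomorphism $G\to Q$ killing $a$ and $b$;
\item for $x\in\Sigma$, the subgroup $\langle x,a\rangle$ is quasiconvex and free of rank $2$;
\item if $\Gamma$ is the final graph of a complete run of cost $m$, then the labels of closed paths in $\Gamma^+$ at any given vertex form a quasiconvex free subgroup of rank $m+2$.
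\end{enumerate}
\end{lemma}

\begin{proof}
For each rule $(P,P')$ choose a set $T$ of edges of $P'$ that forms a spanning tree of $P'/P$.
We associate a relator to each edge $f$ of $(P')^+$ outside $P^+\cup T$.
Let $\sigma_f$ be the reduced path that leaves $P$ along $T$, crosses $f$, and returns to $P$ along $T$; its parts in $T$ may be trivial.
Its first and last edges have labels in $\Sigma^{\pm1}$.
Let $\tau$ be a closed path in $P$, based at the endpoint of $\sigma_f$, that crosses every edge of $P$.
Let $\tau'$ be an initial segment of $\tau$ that ends where $\sigma_f$ starts.
Obtain $\omega_f$ from $\tau^{100}\tau'$ by inserting a \emph{marker} $ba^jb$ before each edge, and one more at the end.

Choose $J$ larger than the total number of markers over all rules and all $f$, and larger than every $|\sigma_f|+4$.
Give the markers pairwise distinct exponents $j\in[J,2J]$.
The relators of $G$ are the labels of the closed paths $\rho_f=\sigma_f\omega_f$ in $\calC^+$. Thus (i) holds.

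The relators are cyclically reduced and have length at least $100J$.
Each marker appears exactly once in the cyclic relators and their inverses.
So no relator is a proper power, and a piece contains no whole marker or inverse marker.
Hence pieces have length at most $5J$.
The presentation is therefore $C'(1/12)$, and $G$ is torsion-free \cite[Theorem~V.10.1]{LS}.

The path $\rho_f$ consists cyclically of $100$ copies of $\tau$ with markers, each of length between $J|\tau|$ and $3J|\tau|$, and a remainder of length at most $6J|\tau|$.
A cyclic subpath containing none of these copies has length at most $12J|\tau|<|\rho_f|/4$. Consequently,
\begin{equation}\label{eq:quarter}
\begin{gathered}
\text{a cyclic subpath of $\rho_f$ longer than $|\rho_f|/4$}\\
\text{covers $P$ and crosses an edge labeled $b$.}
\end{gathered}
\end{equation}
The rose with petals $x,a$ thus satisfies $(*)$ vacuously and receives no $2$-cells. Lemma~\ref{lem:convex} gives (ii).

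Let $\Gamma$ be as in (iii).
A path in $\Gamma^+$ as in $(*)$ is, up to orientation, a cyclic subpath of a translate $g\rho_f$.
By \eqref{eq:quarter}, $gP\subseteq\Gamma$. By completeness, $gP'\subseteq\Gamma$, so $g\rho_f$ lies in $\Gamma^+$.
Hence Lemma~\ref{lem:convex} applies to $\Omega=\Gamma^+$.
Moreover, the $2$-cells of $Y$ correspond bijectively to the pairs consisting of an occurrence in $\Gamma$ and one of the edges $f$ of its rule.

It remains to compute $\pi_1Y$.
Each occurrence is applied exactly once, since $P\ne P'$.
Let $Y_i$ consist of $\Gamma_i^+$ and the $2$-cells of the occurrences applied in the first $i$ steps. The last $Y_i$ is $Y$.
Suppose step $i$ applies the occurrence given by $(P,P')$ and $g$.
The edges $gf$ are not in $Y_{i-1}$. Each is crossed once by its own $2$-cell and by no other $2$-cell of $Y_i$.
Collapsing these cells through the edges $gf$, and then collapsing $gT$, deformation retracts $Y_i$ to $Y_{i-1}$.
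A step of the second kind wedges on a circle, and $Y_0$ is a wedge of two circles.
So $\pi_1Y$ is free of rank $m+2$.
\end{proof}

We now choose rules that run a universal machine at no cost, and restart it on a chosen input at cost one.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A register machine has finitely many registers with values in $\bbN$, and finitely many instructions.
Each instruction other than the halting one either increments a register and jumps, or tests a register, decrements it if it is nonzero, and jumps according to the test.
Such machines compute all partial computable functions \cite[Chapter~11]{Msk}.
Fix a machine which, started with $i,j$ in its first two registers and $0$ in the others, halts exactly when $\varphi_i(j)$ is defined, and then holds $\varphi_i(j)$ in both of these registers.

Following Conway \cite{Con}, assign distinct primes to the registers and instructions.
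The first two registers get $2$ and $3$, and the initial and halting instructions get primes $p_{\rm in}<p_{\rm out}$.
Let $D$ be the product of all these primes.
The \emph{code} of a configuration is the prime of its instruction times the primes of the registers raised to their contents.
The residue $k\in\bbZ/D$ of a code $n$ determines the instruction and which registers vanish.
So if $n$ is not halting, the next code is $n\mu_k/\nu_k$, for coprime positive integers $\mu_k,\nu_k$ depending only on $k$. In particular $\nu_k\mid n$.
Call $k$ \emph{active} if it is the residue of a non-halting code. For all other $k$, set $\mu_k=\nu_k=1$.

Let
\[
Q=\langle\, x,\ t_k\ (k\in\bbZ/D)\mid x^{\nu_k}t_k=t_kx^{\mu_k}\,\rangle.
\]
This is a multiple HNN extension of $\bbZ$, so $x$ has infinite order.
The \emph{height} is the homomorphism $Q\to\bbZ$ with $x\mapsto0$ and $t_k\mapsto1$.
Let $\Sigma$ consist of $x$, the $t_k$, and letters $\mathsf i,\mathsf l,\mathsf r$ and $\mathsf c_k$ $(k\in\bbZ/D)$ that map to $1$.
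The loops $\mathsf l,\mathsf r$ will mark the left and right ends of a path of $x$-edges, and the loops $\mathsf c_k$ will count its length modulo $D$.
We use the following rules, for all $k,k'\in\bbZ/D$. Each line describes $P$ and then what is added to form $P'$.
\begin{enumerate}[label=(R\arabic*),start=0]
\item\label{R0} Given $\mathsf i$ at $1$, add $\mathsf l$ at $1$ and the path $x^{p_{\rm in}}$ from $1$.
\item\label{R1} Given $\mathsf r$ at $1$, add $\mathsf c_0$ at $1$.
\item\label{R2} Given the edge $x$ from $1$ and $\mathsf c_k$ at $x$, add $\mathsf c_{k+1}$ at $1$.
\item\label{R3} Given $\mathsf l$ and $\mathsf c_k$ at $1$, add the edge $t_k$ from $1$ and $\mathsf l$ at $t_k$.
\item\label{R4} Given the edge $t_k$ from $1$, the path $x^{\nu_k}$ from $1$, and $\mathsf c_{k'}$ at $x^{\nu_k}$, add the edge $t_k$ from $x^{\nu_k}$ and the path $x^{\mu_k}$ from $t_k$.
\item\label{R5} For active $k$ only: given the edge $t_k$ from $1$ and $\mathsf r$ at $1$, add $\mathsf r$ at $t_k$.
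\end{enumerate}

Say a run \emph{ends in a row of length $\lambda$} if its vertices of greatest height span a path $x^\lambda$ from some vertex $v$, with the loop $\mathsf l$ at $v$ and no other loops, except for $\mathsf i$ at $v$ when $v=1$.

\begin{claim}\label{claim:restart}
Suppose a complete run ends in a row of length $\lambda$. Let $n\le\lambda$ be a code from which the machine reaches a halting code $n^*$.
Then the run extends, at additional cost one, to a complete run ending in a row of length $n^*$.
\end{claim}

\begin{proof}
Add the loop $\mathsf r$ at $vx^n$, and let $k$ be the residue of $n$.
Rules \ref{R1} and \ref{R2} add $\mathsf c_{n-i}$ at $vx^i$, for $i=n,\dots,0$ in turn.
Rule \ref{R3} then creates $v'=vt_k$ with its loop $\mathsf l$.
Rule \ref{R4} applies in turn with $g=vx^{i\nu_k}$ for $0\le i<n/\nu_k$, and builds the path $x^{n'}$ from $v'$, where $n'=n\mu_k/\nu_k$.
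It does not occur with $g=vx^n$, because there are no loops $\mathsf c_{k'}$ beyond $vx^n$.
Finally, if $k$ is active, \ref{R5} adds $\mathsf r$ at $vx^nt_k=v'x^{n'}$.

Each of these applications is allowed, since all the vertices and edges it adds are new.
They exhaust the new occurrences in which $g$ has the height of $v$.
Every edge of every pattern $P$ starts at height $0$, so occurrences at a given height depend only on the edges starting at that height.
Hence no new occurrences appear at lower heights.

If $k$ is active, then $n'$ is the next code, and the new row has $\mathsf l$ and $\mathsf r$ at its ends. We repeat the above applications on it, at no cost.
Eventually we process the halting code $n^*$, whose residue is not active.
This produces a row of length $n^*$ whose only loop is $\mathsf l$.
No rule occurs at its height, so the run is complete.
\end{proof}

We show by induction that there is a complete run of cost $m+1$ ending in a row of length $\lambda_m\ge p_{\rm in}6^{\B(m)}$.
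For $m=0$, add $\mathsf i$ at $1$ and apply \ref{R0}.
For the inductive step, choose $i,j\le\B(m)$ with $\varphi_i(j)=\B(m+1)$.
The code $p_{\rm in}2^i3^j$ is at most $\lambda_m$, and it leads to a halting code that is at least $p_{\rm out}6^{\B(m+1)}$.
Claim~\ref{claim:restart} gives the required run.

Let $G$ be the group of Lemma~\ref{lem:rips}. It is $C'(1/6)$ and so hyperbolic. Let $F=\langle x,a\rangle$.
Let $\Gamma$ be the final graph of the $m$-th run, and let $v$ be the start of its last row.
Let $K_m$ be the group of labels of closed paths in $\Gamma^+$ at $v$.
By Lemma~\ref{lem:rips}, $F$ and $K_m$ are quasiconvex and free, of ranks $2$ and $m+3$.

The group $K_m$ maps trivially to $Q$.
So $F\cap K_m$ lies in the kernel of $F\to\langle x\rangle\le Q$, which is free on $\{x^iax^{-i}:i\in\bbZ\}$.
The last row shows that $x^iax^{-i}\in K_m$ for $0\le i\le\lambda_m$.
Killing the other basis elements maps $F\cap K_m$ onto a free group of rank $\lambda_m+1$. Hence
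\[
\rank(F\cap K_m)\ge\lambda_m+1\ge\B(m).\qedhere
\]
\end{proof}

Two problems remain open.

\begin{question}
If $G$ is itself a locally quasiconvex hyperbolic group, can the bound in Theorem~\ref{thm:upper} be replaced by $Cr_1r_2$?
\end{question}

By the last assertion of Theorem~\ref{thm:upper}, the group in Theorem~\ref{thm:lower} is not locally quasiconvex.

\begin{question}
Let $H_1,H_2\le\Isom(\bbH^d)$ be locally quasiconvex of ranks $r_1,r_2$, and suppose $\langle H_1,H_2\rangle$ is discrete. Is $\rank(H_1\cap H_2)$ bounded in terms of $r_1,r_2$ and $d$?
\end{question}

The discreteness assumption rules out Example~\ref{ex:arithmetic}.

\end{document}
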